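\documentclass[a4paper, 12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}

\newcommand{\CB}{\mathrm{CB}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newenvironment{pf}[1][Proof]{\noindent\textbf{#1}\hspace{6pt}}{\nolinebreak\hfill$\Box$\par\vspace{10pt}}
\newenvironment{rmk}{\noindent\textbf{Remark}\hspace{6pt}}{\par\vspace{10pt}}

\begin{document}

\title{On convex-valued contractions and a fixed-point question of Reich}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
\noindent \textbf{Abstract} \hspace{3pt} In 1974 Reich asked whether
Nadler's set-valued contraction principle extends as follows:

\emph{Let $T$ assign a nonempty closed bounded set to each point of a
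complete metric space, with $H(Tx,Ty) \leq k(d(x,y))\,d(x,y)$ for
$x \neq y$. Here $H$ is the Hausdorff distance, $k<1$, and
$\limsup_{r \to t+}k(r) < 1$ for all $t > 0$. Must some $x$ belong to
$Tx$?}

We show that the answer is no, even for maps with convex values on the
Banach space $c_0$. We also determine exactly which nondecreasing
right-continuous bounds $\ph(t) = k(t)t$ force a fixed point. In metric
spaces the condition is that the iterates of $\ph$ be summable. For
convex-valued maps on convex sets it is a strictly weaker integral
condition, which yields a new fixed point theorem.
\end{quote}

\section{Introduction}

For a metric space $(X,d)$ we write $\CB(X)$ for the family of its
nonempty closed bounded subsets, and $H$ for the Hausdorff metric on
$\CB(X)$. A \textbf{fixed point} of a map $T:X \to \CB(X)$ is a point
$x$ with $x \in Tx$. All spaces are assumed nonempty.

The set-valued form of Banach's theorem is due to Nadler \cite{Nad}:

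\begin{prop}
If $X$ is complete, $q<1$, and $T:X \to \CB(X)$ satisfies
$H(Tx,Ty) \leq q\,d(x,y)$ for all $x,y \in X$, then $T$ has a fixed
point.
\end{prop}

For single-valued maps the constant $q$ may be replaced by a function of
the distance which tends to $1$ at small scales, as was shown by Rakotch
\cite{Rak} and by Boyd and Wong \cite{BW}. Reich \cite{Rei72} proved the
same for maps with compact values:

\begin{prop}\label{prop:reich}
Let $X$ be complete, and let $k:(0,\infty) \to [0,1)$ satisfy
$\limsup_{r \to t+}k(r) < 1$ for every $t>0$. If $T:X \to \CB(X)$ has
compact values and $H(Tx,Ty) \leq k(d(x,y))\,d(x,y)$ whenever
$x \neq y$, then $T$ has a fixed point.
\end{prop}

He raised the following question in \cite{Rei74}, and again in
\cite{Rei83}.

\begin{qu}\label{qu:reich}
Is Proposition \ref{prop:reich} true without the assumption that the
values of $T$ are compact?
\end{qu}

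The best-known partial answer is that of Mizoguchi and Takahashi
\cite{MT}, who obtained a fixed point when the condition on $k$ also
holds at $t=0$. Daffer, Kaneko and Li \cite{DKL} allowed $k$ to tend to
$1$, provided that $k(t)t \leq t - at^p$ near $0$ for some $a>0$ and
$1<p<2$. Other partial answers appear in \cite{Chen,Jach,Sem}, and
W\c{e}grzyk \cite{Weg} had earlier treated bounds with summable
iterates. We know of no previous counterexample, and of no previous proof
that any of these conditions is necessary.

We call $\ph:[0,\infty) \to [0,\infty)$ a \textbf{gauge} if it is
nondecreasing and right-continuous, with $\ph(0)=0$ and $0<\ph(t)<t$ for
$t>0$. A map $T:X \to \CB(X)$ is a \textbf{$\ph$-contraction} if
\[H(Tx,Ty) \leq \ph(d(x,y)) \qquad (x,y \in X).\]
For any gauge, the function $k(t) = \ph(t)/t$ satisfies Reich's
hypothesis. We write $\ph^n$ for the $n$th iterate of $\ph$, and set
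\begin{equation}\label{eq:omega}
\omega(t) = \sup_{s>0}\Big(1 - \frac{\ph(s)}{s}\Big)
\min\Big\{1,\frac{t}{s}\Big\} \qquad (t \geq 0).
\end{equation}
Our results are the following two characterizations.

\begin{thm}\label{thm:metric}
For a gauge $\ph$, the following are equivalent:
\begin{enumerate}
\item every $\ph$-contraction of a complete metric space has a fixed
point;
\item $\sum_{n \geq 0}\ph^n(1) < \infty$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:convex}
For a gauge $\ph$, the following are equivalent:
\begin{enumerate}
\item whenever $C$ is a closed convex subset of a Banach space, every
$\ph$-contraction $T:C \to \CB(C)$ with convex values has a fixed point;
\item every $\ph$-contraction $T:c_0 \to \CB(c_0)$ whose values are
convex subsets of the closed unit ball has a fixed point;
\item $\displaystyle\int_0^1\frac{\mathrm{d}t}{\omega(t)} < \infty$.
\end{enumerate}
\end{thm}

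For $\ph(t) = t/(1+t)$ we have $\ph^n(1) = 1/(n+1)$ and
$\omega(t) \leq t$. So Question \ref{qu:reich} has a negative answer with
$k(t) = 1/(1+t)$, even for convex-valued maps on $c_0$. Similarly, if
$\ph(t) = t - at^2$ near $0$ then $\omega(t) = O(t)$, so the range $p<2$
in \cite{DKL} cannot be enlarged.

The method for the counterexamples comes from Austin's disproof
\cite{Aus} of a conjecture of Stein on finite families of maps. He builds
the space and the maps together from a tree of words. The edge lengths
are chosen so that every infinite word which would give a fixed point has
infinite length, and is therefore missing from the completion. In his
tree there are two letters, and the offending words are the periodic
ones. In ours the letters are the points of the space itself, and the
offending words are those that converge to the same point as their own
letters.

Section \ref{sec:tree} contains this construction. In Section
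\ref{sec:c0} we realize the words in $c_0$ and prove an estimate that
survives the passage to convex hulls. In Section \ref{sec:pos} we prove
the positive halves of both theorems, and show that the two conditions on
$\ph$ are different.

\section{Counterexample in metric spaces}\label{sec:tree}

In this section $\ph$ is a gauge with $\sum_n\ph^n(1) = \infty$. We
construct a complete separable metric space of diameter $1$ carrying a
$\ph$-contraction with no fixed point.

\subsection{The basic construction}

We grow a tree in stages. Its root is called $o$, and every other vertex
$v$ carries a \textbf{label} $p(v)$, which is itself a vertex. Each edge
has a positive length. We write $\rho$ for the resulting path metric, and
put $d = \min\{\rho,1\}$.

Let $V_0 = \{o,b\}$, with one edge of length $1$, and let $p(b) = o$.
Suppose that the finite tree $V_n$ has been defined. For each pair
$(v,y) \in (V_n \setminus \{o\}) \times V_n$ with $y \neq p(v)$ that has
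not been used at an earlier stage, attach to $v$ a new leaf $vy$. Give it
the label $p(vy) = y$, and give the new edge the length
\[\rho(v,vy) = \ph(d(p(v),y)).\]
This defines $V_{n+1}$. Attaching leaves does not alter the distances
between existing vertices, so $\rho$ and $d$ are well-defined metrics on
$V = \bigcup_nV_n$.

The vertices other than $o$ are thus words $by_1y_2\cdots y_m$ in the
alphabet $V$. We say that $v$ \textbf{extends} $u$ if $u$ lies on the
path from $o$ to $v$, allowing $u=v$. Note that $p(v)$ never extends $v$:
this is clear for $v=b$, and any other vertex is created after its label.

For $x \in V$ define
\[T_0x = \{v \in V \setminus \{o\}:\ p(v) = x\}.\]
This set is nonempty, since it contains $b$ if $x = o$ and $bx$
otherwise. Let $X$ be the completion of $(V,d)$.

\begin{lem}
There is a $\ph$-contraction $T:X \to \CB(X)$ such that $Tx$ is the
closure of $T_0x$ for every $x \in V$.
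\end{lem}

\begin{pf}
Let $x,y \in V$ be distinct. If $v \in T_0x$, then $vy \in T_0y$ and
$d(v,vy) \leq \ph(d(x,y))$. By symmetry,
$H(\overline{T_0x},\overline{T_0y}) \leq \ph(d(x,y))$. In particular
$x \mapsto \overline{T_0x}$ is $1$-Lipschitz. Since $X$ is complete, so
is $(\CB(X),H)$, and the map extends continuously to $X$. The inequality
passes to the limit because $\ph$ is nondecreasing and right-continuous.
\end{pf}

\subsection{The role of summability}

We now show that a vertex can be close to its own label only if it is far
from the root. For $u \neq o$, let $e(u)$ be the last edge on the path
from $o$ to $u$.

\begin{lem}\label{lem:token}
For every vertex $v \neq o$ there are a vertex $u \neq o$ and an integer
$n \geq 0$ such that:
\begin{enumerate}
\item $v$ extends $u$, but $p(v)$ does not;
\item $e(u)$ has length at least $\ph^n(1)$;
\item $\rho(o,u) \geq \sum_{i=0}^n\ph^i(1)$.
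\end{enumerate}
\end{lem}

\begin{pf}
We use induction on the number of letters in $v$. For $v = b$ take $u=b$
and $n=0$. Suppose that $(u,n)$ works for $v$, and consider $vy$.

If $y$ does not extend $u$, then $(u,n)$ also works for $vy$. If $y$ does
extend $u$, then the path from $p(v)$ to $y$ contains $e(u)$. As
$\ph^n(1) \leq 1$, this gives $d(p(v),y) \geq \ph^n(1)$, and so $e(vy)$
has length at least $\ph^{n+1}(1)$. Also
$\rho(o,vy) \geq \rho(o,u) + \ph^{n+1}(1)$, and $p(vy)$ does not extend
$vy$. Hence $(vy,n+1)$ works for $vy$.
\end{pf}

\begin{prop}\label{prop:tree}
The map $T$ has no fixed point.
\end{prop}

\begin{pf}
Suppose that $x \in Tx$, and choose $y_j \in V$ with $y_j \to x$. Since
$H(Tx,Ty_j) \to 0$, there are $v_j \in T_0y_j$ with $v_j \to x$. Thus
$d(v_j,p(v_j)) \to 0$.

Let $n_j$ be the integer given by Lemma \ref{lem:token} for $v_j$. By
Parts 1 and 2 of the lemma, $d(v_j,p(v_j)) \geq \ph^{n_j}(1)$. All the
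numbers $\ph^n(1)$ are positive, so $n_j \to \infty$. By Parts 1 and 3,
$\rho(o,v_j) \to \infty$. But $(v_j)$ is a Cauchy sequence for $d$, hence
also for $\rho$, and so is $\rho$-bounded. This is a contradiction.
\end{pf}

This proves the implication $1 \Rightarrow 2$ of Theorem
\ref{thm:metric}.

\section{Counterexample with convex values}\label{sec:c0}

Lemma \ref{lem:token} follows one edge along one word, and says nothing
about averages of words. To obtain convex values we replace it by an
inequality that can be averaged. In this section $\ph$ is a gauge for
which
\begin{equation}\label{eq:div}
\int_0^1\frac{\mathrm{d}t}{\omega(t)} = \infty.
\end{equation}

\subsection{A concave bound}

The following properties of $\omega$ are immediate from
(\ref{eq:omega}), and hold for every gauge. It is nondecreasing,
$\omega(0)=0$, and $0<\omega(t) \leq 1$ for $t>0$. The ratio
$\omega(t)/t$ is nonincreasing, and $t\,\omega(t) \geq t - \ph(t)$.

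The two monotonicity properties give $\omega(r) \leq (1 + r/t)\omega(t)$
for $r \geq 0$ and $t>0$. Taking $t$ to be the mean of the $r_\alpha$
below, we obtain a substitute for Jensen's inequality:
\begin{equation}\label{eq:jensen}
\sum_\alpha\lambda_\alpha\,\omega(r_\alpha) \leq
2\,\omega\Big(\sum_\alpha\lambda_\alpha r_\alpha\Big)
\end{equation}
for every finite convex combination of numbers $r_\alpha \geq 0$.

\begin{lem}\label{lem:psi}
There are a nondecreasing function $\eta:[0,\infty) \to [0,1]$ and a
constant $K$ such that the function
$\psi(t) = \int_0^t(1-\eta(r))\dd r$ satisfies:
\begin{enumerate}
\item $0 < \psi(t) \leq \min\{\ph(t),\frac12\}$ for $t>0$;
\item $\eta(t) \leq K\omega(\psi(t))$ for $t \geq 0$.
\end{enumerate}
\end{lem}

\begin{pf}
By (\ref{eq:div}), $\omega(t) \to 0$ as $t \to 0$. Choose
$\delta \in (0,\frac12]$ with $\omega(\delta) \leq \frac14$. Let
$\eta = 2\omega$ on $[0,\delta)$ and $\eta = 1$ on $[\delta,\infty)$. For
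$0<t \leq \delta$ we have $t/2 \leq \psi(t) \leq t$ and
\[t - \psi(t) = \int_0^t2\omega(r)\dd r \geq
\int_0^t\frac{2r\,\omega(t)}{t}\dd r = t\,\omega(t) \geq t - \ph(t).\]
Since $\psi$ is constant on $[\delta,\infty)$ and $\ph$ is nondecreasing,
Part 1 follows. For $t<\delta$ we have
$\eta(t) \leq 4\omega(t/2) \leq 4\omega(\psi(t))$. Hence Part 2 holds
with $K = \max\{4,1/\omega(\psi(\delta))\}$.
\end{pf}

The function $\psi$ is nondecreasing, $1$-Lipschitz and concave, with
$\psi(0)=0$. In particular it is subadditive.

\subsection{The specific construction}

We index the coordinates of $c_0$ by $0,1,2,\ldots$, and let
\[D = \{u \in c_0:\ 1 = u_0 \geq u_1 \geq u_2 \geq \cdots\}.\]
This is a closed convex subset of the unit ball.

A \textbf{word} will now be an infinite sequence
$w = (y^j,g_j)_{j \geq 0}$, where $0 = g_0 < g_1 < g_2 < \cdots$ are
integers and $y^j \in c_0$ satisfies
\begin{equation}\label{eq:support}
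y^j_k = 0 \quad \text{for all } k \geq g_j.
\end{equation}
In particular $y^0 = 0$. The \textbf{edge lengths} of $w$ are
\[\ell_0 = 1, \qquad \ell_j = \psi(\|y^j - y^{j-1}\|) \quad (j \geq 1).\]
We say that $w$ \textbf{leads to} $x \in c_0$ if $y^j \to x$ and
$\sum_j\ell_j < \infty$. In that case its \textbf{value} is the point
$u(w) \in D$ given by
\[u(w)_k = \min\Big\{1,\sum_{j:\ g_j \geq k}\ell_j\Big\}.\]
Thus the $j$th edge is laid out in the direction of the indicator
function of $\{0,\ldots,g_j\}$. Condition (\ref{eq:support}) corresponds
to the rule in Section \ref{sec:tree} that a label is created before the
vertex carrying it.

Some word leads to any given $x$: let $y^j$ be the truncation of $x$ to
the coordinates $k<g_j$, with $g_j$ increasing fast enough that
$\sum_j\|y^j - x\| < \infty$. We may therefore define
\[Tx = \overline{\mathrm{conv}}\,\{u(w):\ w \text{ leads to } x\}
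\qquad (x \in c_0),\]
a nonempty closed convex subset of $D$.

\begin{lem}\label{lem:contr}
For all $x,z \in c_0$ we have
$H(Tx,Tz) \leq \psi(\|x-z\|) \leq \ph(\|x-z\|)$.
\end{lem}

\begin{pf}
Let $w$ lead to $x$, and let $\eps>0$. Choose $J$ so that
$\|y^J - x\| < \eps$ and $\sum_{j>J}\ell_j < \eps$. Form a word $w'$ by
keeping the terms of $w$ with $j \leq J$ and continuing with truncations
$z^j$ of $z$, taken so far out that $\sum_{j>J}\|z^j - z\| < \eps$.

Then $w'$ leads to $z$. Its edge with index $J+1$ has length at most
$\psi(\|x-z\|) + 2\eps$, and its later edges have total length at most
$2\eps$. The edges with index at most $J$ contribute equally to the sums
defining $u(w)_k$ and $u(w')_k$, and the other contributions are
nonnegative. Hence
\[\|u(w) - u(w')\| \leq \psi(\|x-z\|) + 4\eps.\]
It follows that $\dist(u(w),Tz) \leq \psi(\|x-z\|)$. The function
$\dist(\cdot,Tz)$ is convex and continuous, so the same bound holds
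throughout $Tx$. Now exchange $x$ and $z$.
\end{pf}

\subsection{The absence of fixed points}

Any fixed point of $T$ lies in $D$. So fix $x \in D$, put
$a_k = x_k - x_{k+1} \geq 0$, and let $m$ be the least index with
$x_m \leq \frac12$. Then $m \geq 1$ and $a_{m-1} > 0$.

For a word $w$ leading to $x$, and for $k \geq 1$, define
\[R_k = \min\{\|y^j - x\|:\ g_j < k\}, \qquad
\Delta_k = \Delta_k(w) = R_k - x_k.\]
The sequence $(R_k)$ is nonincreasing and tends to $0$. If $g_j<k$, then
(\ref{eq:support}) gives $\|y^j - x\| \geq x_{k-1}$. Therefore
\begin{equation}\label{eq:lag}
\Delta_k \geq a_{k-1} \geq 0 \qquad (k \geq 1).
\end{equation}
One may think of $\Delta_k$ as the amount by which the letters of $w$ lag
behind $x$ at time $k$. The next lemma says that this lag pushes
$u(w)_k$ above $x_k$, up to an error controlled by the later lags.

\begin{lem}\label{lem:key}
If $w$ leads to $x$ and $k \geq m$, then
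\[u(w)_k \geq x_k + \psi(\Delta_k) -
\sum_{i \geq k}a_i\,\eta(\Delta_{i+1}).\]
\end{lem}

\begin{pf}
Suppose that $i \geq 1$ and $R_{i+1} < R_i$. Then $i = g_j$ for some
$j \geq 1$, and $R_{i+1} = \|y^j - x\|$, while
$R_i \leq \|y^{j-1} - x\|$. So $R_i - R_{i+1} \leq \|y^j - y^{j-1}\|$.
This shows that
\begin{equation}\label{eq:edges}
\sum_{j:\ g_j \geq k}\ell_j \geq \sum_{i \geq k}\psi(R_i - R_{i+1}).
\end{equation}

Next, $\Delta_i = (R_i - R_{i+1}) + (\Delta_{i+1} - a_i)$, and both
brackets are nonnegative, the second by (\ref{eq:lag}). Using first the
subadditivity of $\psi$ and then the monotonicity of $\eta$, we get
\begin{align*}
\psi(\Delta_i) &\leq \psi(R_i - R_{i+1}) + \psi(\Delta_{i+1} - a_i)\\
&\leq \psi(R_i - R_{i+1}) + \psi(\Delta_{i+1}) -
a_i\big(1 - \eta(\Delta_{i+1})\big).
\end{align*}
Sum this over $i \geq k$, noting that $\Delta_i \to 0$ and
$\sum_{i \geq k}a_i = x_k$. Together with (\ref{eq:edges}), this gives
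\[\sum_{j:\ g_j \geq k}\ell_j \geq x_k + \psi(\Delta_k) -
\sum_{i \geq k}a_i\,\eta(\Delta_{i+1}).\]
Since $x_k \leq \frac12$ and $\psi \leq \frac12$, the right-hand side is
at most $1$. So it is also a lower bound for $u(w)_k$.
\end{pf}

We finish with a discrete form of the argument used in Osgood's
uniqueness theorem for ordinary differential equations \cite{Osg}.

\begin{prop}\label{prop:c0}
The map $T$ has no fixed point.
\end{prop}

\begin{pf}
Suppose that $x \in Tx$, and keep the notation above. Put
$c = \psi(a_{m-1}) > 0$, and let $0<\eps<c$. There are finitely many
words $w_\alpha$ leading to $x$, and convex coefficients
$\lambda_\alpha$, with
\[\Big\|\sum_\alpha\lambda_\alpha u(w_\alpha) - x\Big\| \leq \eps.\]
Set $U_k = \sum_\alpha\lambda_\alpha\psi(\Delta_k(w_\alpha))$. By
(\ref{eq:lag}) we have $U_m \geq c$. By Part 2 of Lemma \ref{lem:psi} and
(\ref{eq:jensen}),
\[\sum_\alpha\lambda_\alpha\,\eta(\Delta_k(w_\alpha)) \leq
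2K\omega(U_k).\]
Averaging the inequality of Lemma \ref{lem:key} therefore gives, for all
$k \geq m$,
\[U_k \leq B_k, \qquad \text{where} \quad
B_k = \eps + 2K\sum_{i \geq k}a_i\,\omega(U_{i+1}).\]
The sequence $(B_k)_{k \geq m}$ is nonincreasing with limit $\eps$, and
\[B_k - B_{k+1} = 2Ka_k\,\omega(U_{k+1}) \leq 2Ka_k\,\omega(B_{k+1}).\]
As $\omega$ is nondecreasing, the integral of $1/\omega$ over
$[B_{k+1},B_k]$ is at most $2Ka_k$. Summing over $k \geq m$, and using
$B_m \geq c$, we obtain
\[\int_\eps^c\frac{\mathrm{d}t}{\omega(t)} \leq 2Kx_m \leq K.\]
Neither $c$ nor $K$ depends on $\eps$, so letting $\eps \to 0$
contradicts (\ref{eq:div}).
\end{pf}

With Lemma \ref{lem:contr}, this proves the implication
$2 \Rightarrow 3$ of Theorem \ref{thm:convex}.

\vspace{10pt}

\begin{rmk}
The restriction of $T$ to $D$ is a counterexample whose domain is closed,
bounded and convex. Such examples therefore exist in every Banach space
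containing $c_0$ isometrically, including $C[0,1]$ and $\ell_\infty$.
\end{rmk}

\section{The cases in which a fixed point exists}\label{sec:pos}

For any $\ph$-contraction $T$, the function $x \mapsto \dist(x,Tx)$ is
$2$-Lipschitz. To find a fixed point in a complete space it is therefore
enough to find a Cauchy sequence along which this function tends to $0$.

\subsection{Arbitrary closed values}

The sufficiency of summability is known under slightly different
regularity assumptions on $\ph$; see \cite{Weg}. We include the short
argument needed for our class of gauges.

\vspace{10pt}

\begin{pf}[Proof of Theorem \ref{thm:metric}]
By Proposition \ref{prop:tree}, only $2 \Rightarrow 1$ remains. For every
$t$ we have $\ph^n(t) \to 0$, since by right-continuity the limit is a
fixed point of $\ph$. By monotonicity and condition 2, the sum
$S(t) = \sum_{n \geq 0}\ph^n(t)$ is then finite for all $t \geq 0$. It is
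nondecreasing, and it is right-continuous by dominated convergence.

Let $T$ be a $\ph$-contraction of a complete space. We choose points
$x_{n+1} \in Tx_n$, starting from any $x_0$ and any $x_1 \in Tx_0$, and
write $t_n = d(x_n,x_{n+1})$. Since
$\dist(x_{n+1},Tx_{n+1}) \leq \ph(t_n)$, we can choose $x_{n+2}$ so that
\[S(t_{n+1}) \leq S(\ph(t_n)) + 2^{-n} = S(t_n) - t_n + 2^{-n}.\]
Then $\sum_nt_n \leq S(t_0) + 2$. So $(x_n)$ is Cauchy, and
$\dist(x_n,Tx_n) \leq t_n \to 0$.
\end{pf}

\subsection{Convex values}

Let $C$ be a closed convex subset of a Banach space, and let
$T:C \to \CB(C)$ be a $\ph$-contraction with convex values. Ordinary
iteration uses the contraction of $T$ only at the scale of
$\dist(x,Tx)$. Convexity lets us use it at any scale $s$ that we choose.
The tool is the familiar one of averaging a nonexpansive map with a
constant in order to obtain a strict contraction.

\begin{lem}\label{lem:step}
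Suppose that $x \in C$ and $\dist(x,Tx) < F$. For every $s>0$ there is
$x' \in C$ with
\[\|x' - x\| \leq 2\max\{F,s\}, \qquad
\dist(x',Tx') \leq \frac{\ph(s)}{s}\,F.\]
\end{lem}

\begin{pf}
Let $N = \lceil F/s \rceil$, so that $F \leq Ns \leq 2\max\{F,s\}$, and
put $\theta = F/(Ns) \in (0,1]$. Choose $u \in Tx$ with $\|u - x\| < F$,
and define $G:C \to \CB(C)$ by
\[Gz = \theta u + (1-\theta)Tz.\]
Then $H(Gz,Gz') \leq (1-\theta)\|z - z'\|$ and $u \in Gx$.

We claim that $G$ has a fixed point $x'$ with
$\|x' - x\| \leq F/\theta = Ns$. If $\theta = 1$, take $x' = u$.
Otherwise follow Nadler's iteration: starting from $z_0 = x$ and
$z_1 = u$, choose $z_{n+1} \in Gz_n$ with
$\|z_{n+1} - z_n\| < (1-\theta)^nF$, and let $x'$ be the limit.

Write $x' = \theta u + (1-\theta)v$ with $v \in Tx'$. Since $Tx'$ is
convex,
\[\dist(x',Tx') \leq \theta\,\dist(u,Tx') \leq \theta H(Tx,Tx').\]
Dividing the segment from $x$ to $x'$ into $N$ equal parts shows that
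$H(Tx,Tx') \leq N\ph(s)$. Finally, $\theta N\ph(s) = F\ph(s)/s$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:convex}]
The implication $1 \Rightarrow 2$ is trivial, and $2 \Rightarrow 3$ was
proved in Section \ref{sec:c0}. Assume condition 3, and let $C$ and $T$
be as above.

Choose any $x_0 \in C$ and any $F_0 > \dist(x_0,Tx_0)$. Given $x_n$ and
$F_n > \dist(x_n,Tx_n)$, use (\ref{eq:omega}) to choose $s>0$ such that
$\kappa = 1 - \ph(s)/s$ satisfies
\[\kappa\min\{1,F_n/s\} \geq \tfrac12\,\omega(F_n).\]
Equivalently, $\max\{F_n,s\} \leq 2\kappa F_n/\omega(F_n)$. Let $x_{n+1}$
be the point given by Lemma \ref{lem:step}, and put
$F_{n+1} = (1 - \kappa/2)F_n$. Then
$\dist(x_{n+1},Tx_{n+1}) \leq (1-\kappa)F_n < F_{n+1}$, so the
construction continues. Both $\|x_{n+1} - x_n\|$ and $F_n$ are at most
\[2\max\{F_n,s\} \leq \frac{4\kappa F_n}{\omega(F_n)} =
\frac{8(F_n - F_{n+1})}{\omega(F_n)} \leq
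8\int_{F_{n+1}}^{F_n}\frac{\mathrm{d}t}{\omega(t)}.\]
These integrals have a finite sum. Hence $(x_n)$ is Cauchy and
$F_n \to 0$, and the limit of $(x_n)$ is a fixed point of $T$.
\end{pf}

\subsection{Comparing the two conditions}

By the two theorems, the summability condition implies the integral
condition. The converse fails, so Theorem \ref{thm:convex} gives fixed
points that cannot be obtained from any theorem about general
$\ph$-contractions of metric spaces.

\begin{prop}
There is a concave gauge $\ph$ with $\sum_n\ph^n(1) = \infty$ and
$\int_0^1\mathrm{d}t/\omega(t) < \infty$.
\end{prop}

\begin{pf}
Let $t_j = 2^{-j^2}$, and define
\[\ph(t) = t - \sum_{j \geq 2}t_{j-1}\max\{t - t_j,0\}.\]
Since $\sum_{j \geq 1}t_j < 1$, this is a concave gauge. Fix $j \geq 2$.

Taking $s = 2t_j$ in (\ref{eq:omega}) gives
$\omega(t) \geq t\,t_{j-1}/(4t_j)$ for $t \leq t_j$. Therefore
\[\int_{t_{j+1}}^{t_j}\frac{\mathrm{d}t}{\omega(t)} \leq
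\frac{4t_j}{t_{j-1}}\log\frac{t_j}{t_{j+1}} =
2^{3-2j}(2j+1)\log 2,\]
and these bounds are summable over $j$.

On the other hand, $\ph(t) \geq (1 - 2t_j)t$ for $t \leq t_j$. Let $n_j$
be the least $n$ with $\ph^n(1) \leq t_j$. Then
$\ph^{n_j}(1) \geq \ph(t_j) \geq t_j/2$, and so
\[\sum_{n \geq n_j}\ph^n(1) \geq
\frac{t_j}{2}\sum_{i \geq 0}(1 - 2t_j)^i = \frac14.\]
Since $n_j \to \infty$, the series diverges.
\end{pf}

The example of Section \ref{sec:c0} depends on the summing basis of
$c_0$, and its domain $D$ is not weakly compact. Our arguments do not
decide the following.

\begin{qu}
Let $C$ be a closed bounded convex subset of a reflexive Banach space,
and let $\ph$ be any gauge. Must every $\ph$-contraction
$T:C \to \CB(C)$ with convex values have a fixed point?
\end{qu}

\end{document}
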